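\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\numberwithin{equation}{section}

\title[Morse index and symmetry of least energy nodal solutions]{Morse index and symmetry of all least energy nodal solutions of the $(p,2)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every least energy nodal solution of the Dirichlet problem for $-\ep^2\Delta u-\Delta_pu=f(x,u)$ has Morse index two. This holds for all $p\in(1,\infty)$ and all $\ep$, including $\ep=0$, on any bounded open set and with no isolation hypothesis. We then consider the $p$-Laplacian in a ball or an annulus. Radial nodal solutions have index at least $N+2$ if $p>3/2$, while for $p\le3/2$ the radial minimizer has index two. Finally, for every $p>1$, all least energy nodal solutions and all second eigenfunctions are foliated Schwarz symmetric.
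\end{abstract}

\maketitle

\section{Introduction}

We study sign-changing solutions of the problem
\begin{equation}\label{P}\tag{$\mathcal P_\ep$}
-\ep^2\Delta u-\Delta_pu=f(x,u)\quad\hbox{in }\Omega,\qquad u=0\quad\hbox{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a bounded open set, $\ep\in\R$ and $1<p<\infty$. Put $\ell:=p$ if $\ep=0$ and $\ell:=\max\{p,2\}$ otherwise. Let $X:=W^{1,\ell}_0(\Omega)$, let $\ell^*$ be the Sobolev exponent ($\ell^*=\infty$ if $\ell\ge N$), and let $p':=p/(p-1)$.

The nonlinearity is a Carath\'eodory function with $f(x,0)=0$. We write $f'=\partial_tf$ and $F(x,t)=\int_0^tf(x,s)\,ds$, and we use the following hypotheses.
\begin{enumerate}
\item[(h1)] $f(x,\cdot)\in C^1(\R\setminus\{0\})$, and for some $A>0$ and $q\in(\ell,\ell^*)$,
\[
|f|+|tf'|\le A(1+|t|^{q-1})\ \hbox{ for }t\ne0,\qquad f'\ge-A\ \hbox{ for }0<|t|\le1.
\]
\item[(h2)] $f'(x,t)>(\ell-1)f(x,t)/t$ for $t\neq0$.
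\item[(h3)] $f=f(t)$ does not depend on $x$, and $|f(t)|\le A|t|^{p-1}$ for $|t|\le1$.
\end{enumerate}
They hold for $|t|^{q-2}t$ with any $q\in(\ell,\ell^*)$, even when $q<2$ and $f$ is not differentiable at zero.

Solutions of \eqref{P} are the critical points of the $C^1$ functional
\[
J(v):=\int_\Omega\Big(\frac{\ep^2}2|\nabla v|^2+\frac1p|\nabla v|^p-F(x,v)\Big)dx,\qquad v\in X.
\]
With $v^+=\max\{v,0\}$ and $v^-=\min\{v,0\}$, the Nehari set and the nodal Nehari set are
\[
\NN:=\{v\in X\setminus\{0\}:DJ(v)v=0\},\qquad \MM:=\{v\in X:v^+,v^-\in\NN\}.
\]
Every sign-changing (or \emph{nodal}) solution lies in $\MM$. A \emph{least energy nodal solution} is a minimizer of $J|_\MM$.

For $p<2$ the functional is not $C^2$, so the second variation has to be defined directly. Let
\[
a(\xi):=|\xi|^{p-2}I+(p-2)|\xi|^{p-4}\xi\otimes\xi,
\]
with $a(0)=0$ if $p\ne2$ and $a\equiv I$ if $p=2$. We set $f'(x,0):=\liminf_{t\to0}f(x,t)/t$ and $0\cdot\infty:=0$.

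\begin{definition}
For a solution $u$, let $X_u$ be the space of all $\varphi\in X$ with $\int_\Omega|\nabla u|^{p-2}|\nabla\varphi|^2dx<\infty$. If $p<2$, this includes the condition $\nabla\varphi=0$ a.e.\ on $\{\nabla u=0\}$. For $\varphi\in X_u$ put
\[
Q_u(\varphi):=\int_\Omega\big(\ep^2|\nabla\varphi|^2+a(\nabla u)\nabla\varphi\cdot\nabla\varphi\big)dx-\int_\Omega f'(x,u)\varphi^2dx\in[-\infty,\infty).
\]
The \emph{Morse index} $m(u)$ is the supremum of the dimensions of the subspaces $V\subset X_u$ such that $Q_u<0$ on $V\setminus\{0\}$.
\end{definition}

Lemma \ref{lem:f} shows that $Q_u$ is well defined. Where $Q_u$ is finite, we denote its bilinear form by $Q_u(\cdot,\cdot)$. If $p\ge2$, then $X_u=X$, and $Q_u=D^2J(u)$ under the usual $C^1$ assumptions on $f$. For $p<2$ we have followed Cingolani, Degiovanni and Vannella \cite{CDV}.

\medskip
In the semilinear case, least energy nodal solutions were constructed by Castro, Cossio and Neuberger \cite{CCN}, and Bartsch and Weth \cite{BW} proved that all of them have Morse index two. For existence in the quasilinear case, under superlinearity conditions which we shall not need, see \cite{BLW,BK,ARV}.

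The work closest to ours is that of Agudelo, Restrepo and V\'elez \cite{ARV}. They take $p>2$, a smooth domain and $f\in C^1(\R)$, under hypotheses which imply (h1) and (h2). For $\ep\neq0$ they show that local minimizers of $J|_\MM$ have index two. For $\ep=0$ they let $\ep\to0$, and obtain index two for \emph{one} least energy nodal solution, for \emph{strict} local minimizers, and for limits of these. They expect the property to be generic. Our main result shows that it always holds, in the whole range of $p$.

\begin{theorem}\label{T1}
Let $1<p<\infty$ and $\ep\in\R$, and assume (h1) and (h2). Then every local minimizer $u$ of $J|_\MM$ is a solution of \eqref{P}, the form $Q_u$ is finite on $X_u$, and
\begin{itemize}
\item[(i)] $m(u)=2$. More precisely, $Q_u$ is negative definite on $\R u^+\oplus\R u^-$ and nonnegative on
\[
E_u:=\{\varphi\in X_u:Q_u(u^+,\varphi)=Q_u(u^-,\varphi)=0\};
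\]
\item[(ii)] $u$ has exactly two nodal domains.
\end{itemize}
\end{theorem}

The proofs in \cite{BW,ARV} turn $\MM$ into a manifold inside a space of $W^{2,p}$ functions, and for this \cite{ARV} needs $\ep\ne0$. We use only a one-sided Taylor estimate on three-dimensional spaces and the Poincar\'e--Miranda theorem. This is in the spirit of the index bounds for min-max points of Lazer and Solimini \cite{LS}.

\medskip
In the remaining results $\ep=0$, $N\ge2$, and $\Omega$ is a ball or an annulus centered at the origin. For $p=2$, Aftalion and Pacella \cite{AP} showed that radial nodal solutions have index greater than two, so that least energy nodal solutions are not radial. Bobkov and Kolonitskii \cite{BK} proved nonradiality for all $p>1$ by domain perturbations, for a class of nonlinearities containing the powers. They point out that it is not clear how to extend the Morse index argument. It extends exactly when $p>3/2$. Let $m_{\rm rad}$ denote the index computed with radial test functions.

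\begin{theorem}\label{T2}
Let $\Omega$ be a ball or an annulus, $N\geq 2$ and $\ep=0$. Assume (h1)--(h3), and let $u$ be a radial nodal solution.
\begin{itemize}
\item[(i)] If $p>3/2$, then $m(u)\ge N+2$. Hence no local minimizer of $J|_\MM$ is radial.
\item[(ii)] If $1<p\le3/2$, then $m(u)=m_{\rm rad}(u)$. In particular, $m(u)=2$ if $u$ minimizes $J$ among the radial elements of $\MM$.
\end{itemize}
\end{theorem}

Thus, for $p\le 3/2$ and $f(t)=|t|^{q-2}t$, there are nodal solutions of index two which, by \cite{BK}, do not have least energy.

A function is \emph{foliated Schwarz symmetric} if, for some unit vector $e$ and every $r$, its restriction to $\{|x|=r\}$ is a nondecreasing function of $x\cdot e$. For $p=2$, Bartsch, Weth and Willem \cite{BWW} proved that least energy nodal solutions have this symmetry. They combine polarization with the strong comparison principle. For $p\ne2$ that principle is available at critical points only under restrictions on $p$ and on the sign of $f(u)$, see \cite{DS}, and these restrictions exclude the nodal set. We know of no earlier proof of the following statement for $p\neq2$.

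\begin{theorem}\label{T3}
Let $\Omega$ be a ball or an annulus, $N\geq 2$, $\ep=0$ and $1<p<\infty$. Assume (h1)--(h3). Then every least energy nodal solution is foliated Schwarz symmetric. Moreover, unless it is radial, it is constant on no sphere $\{|x|=r\}\subset\Omega$, $r>0$.
\end{theorem}

\begin{corollary}\label{C4}
For $1<p<\infty$ and $N\ge2$, every second Dirichlet eigenfunction of $-\Delta_p$ in a ball or an annulus is foliated Schwarz symmetric.
\end{corollary}

Our use of polarization follows \cite{BWW}, and the study of level sets in Section \ref{s6} is a spherical analogue of Brock's local symmetry \cite{Br}. Mercuri \cite{Me} has recently proved unique continuation for solutions that are already known to be axially symmetric. We do not use that result.

\medskip
Section \ref{s2} contains the variational lemmas and Section \ref{s3} lists the regularity results we need. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively.

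\section{Qualitative lemmas}\label{s2}

Throughout this section (h1) and (h2) are in force.

\begin{lemma}\label{lem:f}
\begin{itemize}
\item[(i)] If $\ell\ge2$, then $f'(x,t)\ge-C(1+|t|)^{\ell-2}$ for all $t$. If $\ell<2$, then $f'\ge0$.
\item[(ii)] If $v\in\NN$, then $DJ(\tau v)v$ is positive for $0<\tau<1$ and negative for $\tau>1$.
\end{itemize}
\end{lemma}

\begin{proof}
By (h2), $k(x,t):=f(x,t)/(|t|^{\ell-2}t)$ is strictly increasing in $|t|$ on each half-line, and $f'>(\ell-1)|t|^{\ell-2}k$. By (h1), $k\ge-A|t|^{2-\ell}$ for $0<|t|\le1$. Hence $k\ge-A$ for $|t|\ge1$, which gives (i) for $\ell\ge2$. If $\ell<2$, letting $t\to0$ gives $k>0$.

For (ii), note that
\[
\tau^{1-\ell}DJ(\tau v)v=\int_\Omega\big(\ep^2\tau^{2-\ell}|\nabla v|^2+\tau^{p-\ell}|\nabla v|^p-k(x,\tau v)|v|^\ell\big)dx
\]
is strictly decreasing in $\tau$ and vanishes at $\tau=1$.
\end{proof}

\begin{lemma}\label{lem:miranda}
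Let $u\in\MM$, $\varphi\in X$ and $\eta\in(0,1)$. For every sufficiently small $\delta>0$ there are $s,t\in[1-\eta,1+\eta]$ such that $su^++tu^-+\delta\varphi\in\MM$.
\end{lemma}

\begin{proof}
Put $w=su^++tu^-+\delta\varphi$. The maps $v\mapsto v^\pm$ are continuous in $X$, so $g^\pm:=DJ(w^\pm)w^\pm$ are continuous in $(s,t,\delta)$. For $\delta=0$, Lemma \ref{lem:f} shows that $g^+>0$ on the side $s=1-\eta$ of the square and $g^+<0$ on the side $s=1+\eta$. The same holds for $g^-$ and $t$. By compactness these signs persist for small $\delta$, and so does $w^\pm\neq0$. The Poincar\'e--Miranda theorem gives a common zero of $g^+$ and $g^-$.
\end{proof}

The next lemma is of a known type. A similar degree argument appears in \cite{LWW}.

\begin{lemma}\label{lem:crit}
Every local minimizer $u$ of $J|_\MM$ is a solution of \eqref{P}.
\end{lemma}

\begin{proof}
Otherwise there are $\varphi\in X$ and a ball $B\subset X$ around $u$ such that $DJ(v)\varphi<0$ for $v\in B$, and $J\ge J(u)$ on $\MM\cap B$. Apply Lemma \ref{lem:miranda} with $\eta$ and $\delta$ small. The resulting point of $\MM\cap B$ satisfies
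\[
J(su^++tu^-+\delta\varphi)<J(su^+)+J(tu^-)\le J(u),
\]
where the last inequality follows from Lemma \ref{lem:f}(ii). This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:neg}
Let $u$ be a solution, and let $v\in X\setminus\{0\}$ be of the form $v=u\mathbf 1_U$ with $U$ measurable. Then $v\in X_u$ and $-\infty<Q_u(v)<0$. Two such functions with disjoint sets $U$ are $Q_u$-orthogonal.
\end{lemma}

\begin{proof}
We have $\nabla v=\mathbf 1_U\nabla u$ a.e. With (h1), this gives $v\in X_u$, the finiteness and the orthogonality. Testing the equation with $v$ and using (h2),
\begin{align*}
Q_u(v)&=\int_\Omega\big(\ep^2|\nabla v|^2+(p-1)|\nabla v|^p-f'(x,v)v^2\big)dx\\
&\le\int_\Omega\big((\ell-1)f(x,v)v-f'(x,v)v^2\big)dx<0.\qedhere
\end{align*}
\end{proof}

\section{Regularity}\label{s3}

We use the following known facts. Only (R1) enters the proof of Theorem \ref{T1}, and only in part (ii).
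\begin{enumerate}
\item[(R1)] Under (h1), solutions are continuous in $\Omega$ \cite[Chapter 4]{LU}. If $U$ is a nodal domain of $u$, that is, a component of $\{u\ne0\}$, then $u\mathbf 1_U\in X$. Indeed, this function lies in $W^{1,\ell}(\Omega)$ and its modulus is at most $|u|$.
\item[(R2)] If $|V|+|\Delta_pV|\le C$ in the ball $B_2$, then $\|V\|_{C^{1,\alpha}(B_1)}\le C'$, with $\alpha$ and $C'$ depending only on $N$, $p$ and $C$ \cite{DiB,To}. Where $\nabla V\ne0$ and $\Delta_pV$ is H\"older continuous, the interior Schauder estimates apply.
\item[(R3)] Let $w\in C^1(\overline B)$ be positive in a ball $B$, with $\Delta_pw\le Cw^{p-1}$. Then $\nabla w\ne0$ at each zero of $w$ on $\partial B$ \cite{Va}. In particular, a nonnegative $p$-superharmonic $C^1$ function in $\R^N$ which has a zero vanishes identically. Also, by Harnack's inequality, a $p$-harmonic function in $\R^N$ which is bounded below is constant.
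\item[(R4)] If $-\Delta_pu=g\in L^\infty_{\rm loc}$, then $g=0$ a.e.\ on $\{\nabla u=0\}$ \cite{Lou}.
\end{enumerate}

\section{Morse index for every $p$ and $\ep$}\label{s4}

\begin{lemma}\label{lem:taylor}
Assume (h1) and (h2). Let $u$ be a solution, and let $V\subset X_u$ be a finite-dimensional space with $Q_u<0$ on $V\setminus\{0\}$, the value $-\infty$ being allowed. Then $J(u+\psi)<J(u)$ for all sufficiently small $\psi\in V\setminus\{0\}$.
\end{lemma}

\begin{proof}
Otherwise there are $h_n\to0^+$ and $\varphi_n\to\varphi\ne0$ in $V$ with $J(u+h_n\varphi_n)\ge J(u)$. Expand $\varphi_n$ in a basis $\{\eta_i\}$ of $V$. Then $\varphi_n$ and $\nabla\varphi_n$ converge a.e., and they are dominated by $C\sum|\eta_i|$ and $C\sum|\nabla\eta_i|$. Since $DJ(u)=0$, the difference $J(u+h_n\varphi_n)-J(u)$ is the integral of the first order Taylor remainders of the three terms of $J$. The remainder of the term in $\ep^2$ is exactly quadratic.

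The remainder $R(\xi,\zeta):=\frac1p|\xi+\zeta|^p-\frac1p|\xi|^p-|\xi|^{p-2}\xi\cdot\zeta$ satisfies
\[
0\le R(\xi,\zeta)\le
\begin{cases}
C\big(|\xi|^{p-2}|\zeta|^2+|\zeta|^p\big),&p\ge2,\\
C|\xi|^{p-2}|\zeta|^2,&p<2,\ \xi\ne0.
\end{cases}
\]
Indeed, Taylor's formula applies when $|\zeta|\le|\xi|/2$, and $R\le C|\zeta|^p$ otherwise. If $p<2$, then $\nabla\varphi_n=0$ a.e.\ on $\{\nabla u=0\}$. By dominated convergence,
\[
h_n^{-2}\int_\Omega R(\nabla u,h_n\nabla\varphi_n)\,dx\to\frac12\int_\Omega a(\nabla u)\nabla\varphi\cdot\nabla\varphi\,dx.
\]

Next consider
\[
T_n:=h_n^{-2}\big(F(x,u+h_n\varphi_n)-F(x,u)-h_nf(x,u)\varphi_n\big).
\]
By Lemma \ref{lem:f}(i), $T_n\ge-C(1+|u|+|\varphi_n|)^{\ell-2}\varphi_n^2$ if $\ell\ge2$, and $T_n\ge0$ if $\ell<2$. So the $T_n$ have a common integrable lower bound. Moreover $\liminf T_n\ge\frac12f'(x,u)\varphi^2$ a.e.; on $\{u=0\}$ this follows from the definition of $f'(x,0)$. Fatou's lemma now gives
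\[
0\le\limsup_{n\to\infty}\frac{J(u+h_n\varphi_n)-J(u)}{h_n^2}\le\frac12Q_u(\varphi)<0,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{lem:crit}, $u$ is a solution. By Lemma \ref{lem:neg}, $Q_u$ is finite and negative definite on $W:=\R u^+\oplus\R u^-$.

We claim that there is no $\varphi\in X_u\setminus W$ such that $Q_u<0$ on $(W\oplus\R\varphi)\setminus\{0\}$. Indeed, Lemma \ref{lem:miranda} provides points $su^++tu^-+\delta\varphi\in\MM$ with $\delta>0$, arbitrarily close to $u$. For such a $\varphi$, their energy would be less than $J(u)$ by Lemma \ref{lem:taylor}. This contradicts local minimality.

Suppose that $Q_u(\varphi)=-\infty$. The functions $\psi$ with $\int_\Omega|f'(x,u)|\psi^2dx<\infty$ form a linear space, which contains $W$ but not $\varphi$. So $Q_u=-\infty$ on $(W\oplus\R\varphi)\setminus W$, contrary to the claim. Hence $Q_u$ is finite on $X_u$, and $X_u=W\oplus E_u$.

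If $\varphi\in E_u$ and $Q_u(\varphi)<0$, then $Q_u$ is negative definite on $W\oplus\R\varphi$, again contrary to the claim. Thus $Q_u\ge0$ on $E_u$. Every three-dimensional subspace of $X_u$ meets $E_u$ nontrivially, so $m(u)=2$.

Finally, $u$ changes sign, and three nodal domains would give $m(u)\ge3$ by (R1) and Lemma \ref{lem:neg}.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{s5}

From now on $\ep=0$, $N\ge2$, and $\Omega$ has radii $0\le R_1<R_2$, with $R_1=0$ for the ball.

Write $u=u(r)$ and $Y:=|u'|^{p-2}u'$. Then $Y\in C^1[R_1,R_2]$ and
\begin{equation}\label{ode}
Y'+\frac{N-1}rY=-f(u).
\end{equation}
By (h3), the function $\Theta=|u|^p+|Y|^{p'}$ satisfies $|\Theta'|\le C\Theta$ locally in $r>0$. So $u$ and $u'$ have no common zero with $r>0$. The function $|u'|^p/p'+F(u)$ is nonincreasing and is positive at $R_2$. Hence $F(u)>0$ at each zero of $u'$. By (h2), $f(c)=0$ implies $F(c)\le0$. Therefore $Y'\ne0$ at each zero of $Y$; at the center of the ball one has $Y'(0)=-f(u(0))/N$.

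It follows that $u'$ has finitely many zeros $r_j$, and near each of them
\begin{equation}\label{weight}
|u'|\asymp|r-r_j|^{p'-1},\qquad|u'|^{p-2}\asymp|r-r_j|^{2-p'}.
\end{equation}
The last function is integrable if and only if $p>3/2$. Since the zeros of $u$ are simple, $f(u)$ is absolutely continuous, and $f'(u)$ is integrable and bounded near each $r_j$.

Set $\Lambda:=(N-1)r^{-2}|u'|^{p-2}-f'(u)$ and
\[
G(\psi,\chi):=\int_{R_1}^{R_2}\big((p-1)|u'|^{p-2}\psi'\chi'+\Lambda\psi\chi\big)r^{N-1}dr,\qquad G(\psi):=G(\psi,\psi).
\]
As in \cite{AP}, we differentiate \eqref{ode}. Between the points $r_j$, the function $z:=u'$ satisfies
\begin{equation}\label{lin}
(p-1)|u'|^{p-2}z'=Y',\qquad(r^{N-1}Y')'=r^{N-1}\Lambda z.
\end{equation}

\begin{proof}[Proof of (i)]
Since $u$ changes sign, $u'$ has two consecutive zeros $r_1<r_2<R_2$. Let $\psi_0:=z\mathbf 1_{(r_1,r_2)}$. By \eqref{weight} and \eqref{lin}, the integrals in $G(\psi_0)$ converge absolutely, and
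\[
G(\psi_0)=\big[r^{N-1}Y'z\big]_{r_1}^{r_2}=0.
\]
Let $\chi$ be smooth, supported near $r_2$, with $\chi(r_2)=1$. As $p>3/2$, $G(\chi)$ is finite. By \eqref{lin}, $G(\psi_0,\chi)=r_2^{N-1}Y'(r_2)\ne0$. So $G(\psi_0+s\chi)<0$ for some $s$.

Replace $\psi_0$ by ${\rm sgn}(\psi_0)(|\psi_0|-\delta)^+$ with $\delta$ small. By dominated convergence, we obtain a Lipschitz function $\psi$, compactly supported in $(R_1,R_2)$, with $G(\psi)<0$. For $\xi\in\R^N$, the function $\varphi_\xi(x):=\psi(|x|)\,\xi\cdot x/|x|$ lies in $X_u$, and $Q_u(\varphi_\xi)=c_N|\xi|^2G(\psi)$ with $c_N>0$. These functions are $Q_u$-orthogonal to the radial functions $u^\pm$. With Lemma \ref{lem:neg}, this gives $m(u)\ge N+2$. The last assertion of (i) follows from Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $\varphi\in X_u$ as $\varphi_0+\varphi_1$, where $\varphi_0$ is the spherical mean. The coefficients of $Q_u$ are radial, so $\varphi_0,\varphi_1\in X_u$ and $Q_u(\varphi)=Q_u(\varphi_0)+Q_u(\varphi_1)$. We show that $Q_u(\varphi_1)\ge0$.

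For $\omega\in S^{N-1}$ put $\psi_\omega(r):=\varphi_1(r\omega)$. Poincar\'e's inequality on the sphere gives $Q_u(\varphi_1)\ge\int_{S^{N-1}}G(\psi_\omega)\,d\omega$. It also shows that, for a.e.\ $\omega$, the function $\psi=\psi_\omega$ satisfies
\begin{equation}\label{fin}
\int_{R_1}^{R_2}|u'|^{p-2}\big(\psi'^2+r^{-2}\psi^2\big)r^{N-1}dr<\infty.
\end{equation}
For a.e.\ $\omega$, moreover, $\psi$ is locally absolutely continuous in $r>0$ and vanishes at the radii of $\partial\Omega$. Since $p\le3/2$, \eqref{weight} and \eqref{fin} force $\psi(r_j)=0$ whenever $r_j>0$.

Let $\psi_\delta:={\rm sgn}(\psi)(|\psi|-\delta)^+$. In the ball, multiply it by a cutoff which vanishes for $r<\delta$, equals one for $r>2\delta$ and has derivative $O(1/\delta)$. Then $\psi_\delta$ has compact support in $\{r\in(R_1,R_2):z\ne0\}$. By \eqref{lin}, $G(z,\psi_\delta^2/z)=0$, and so
\[
G(\psi_\delta)=(p-1)\int_{R_1}^{R_2}|u'|^{p-2}\Big(\psi_\delta'-\frac{z'}z\psi_\delta\Big)^2r^{N-1}dr\ge0.
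\]
As $\delta\to0$, $\psi_\delta\to\psi$ in the norm defined by \eqref{fin}. Since $f'\ge0$ by Lemma \ref{lem:f}, Fatou's lemma gives $G(\psi)\ge0$.

Hence $Q_u(\varphi)\ge Q_u(\varphi_0)$. So $\varphi\mapsto\varphi_0$ maps any subspace on which $Q_u$ is negative injectively onto a radial subspace with the same property. This proves $m(u)=m_{\rm rad}(u)$.

If $u$ minimizes $J$ among the radial elements of $\MM$, the proof of Theorem \ref{T1} applies with radial test functions and gives $m_{\rm rad}(u)=2$.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{s6}

Let $H$ be an open half-space with $0\in\partial H$, let $\sigma$ be the reflection in $\partial H$, and put $u_\sigma:=u\circ\sigma$. The \emph{polarization} $u^H$ equals $\max\{u,u_\sigma\}$ in $H$ and $\min\{u,u_\sigma\}$ outside $H$. It lies in $X$, and the integrals of $|\nabla u^\pm|^p$ and of functions of $u^\pm$ are unchanged by polarization \cite[Section 2]{BWW}.

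Consequently, the polarizations of a least energy nodal solution also minimize $J|_\MM$. By Theorem \ref{T1}, it therefore suffices to prove the following.

\begin{proposition}\label{prop}
Let $u$ be a solution all of whose polarizations are solutions. Assume either that (h1)--(h3) hold and $m(u)<\infty$, or that $f(t)=\lambda|t|^{p-2}t$ with $\lambda>0$. Then $u$ is foliated Schwarz symmetric. It is either radial or nonconstant on every sphere $S_r:=\{|x|=r\}$, $R_1<r<R_2$.
\end{proposition}

We assume these hypotheses until the end of the proof of Lemma \ref{lem:end}. In both cases (h3) holds, $f'$ is bounded below on bounded sets, $f$ has at most three zeros, and $f'(c)>0$ at each zero $c\neq0$. By (R1) and (R2), $u$ and all $u^H$ belong to $C^1(\Omega)$.

Let $\underline u(r)$ and $\overline u(r)$ be the minimum and the maximum of $u$ on $S_r$, and put
\begin{gather*}
D:=\{(r,t):\underline u(r)<t<\overline u(r)\},\qquad L(r,t):=\{x\in S_r:u(x)=t\},\\
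C^\pm(r,t):=\{\omega\in S^{N-1}:\pm(u(r\omega)-t)>0\}.
\end{gather*}
A \emph{cap} is an open geodesic ball of $S^{N-1}$ with radius in $(0,\pi)$.

\begin{lemma}\label{lem:refl}
Let $x\ne y$ belong to $L(r,t)$, and let $\sigma$ be the reflection exchanging them. Then $\nabla u(y)=\sigma\nabla u(x)$. If $\nabla u(x)\neq0$, then $u=u_\sigma$ near $x$.
\end{lemma}

\begin{proof}
Choose $H$ containing $x$. In $H$, the $C^1$ function $u^H$ lies above $u$ and $u_\sigma$, and it touches both at $x$. So the three gradients agree at $x$. If they are nonzero, then near $x$ the function $w=u^H-u\ge0$ satisfies $-{\rm div}(\tilde a\nabla w)+Cw\ge0$, with $\tilde a$ continuous and uniformly elliptic. The strong maximum principle \cite[Theorem 8.19]{GT} gives $u^H=u$ near $x$. In the same way, $u^H=u_\sigma$ near $x$.
\end{proof}

In particular, $|\nabla u|$ is constant on each $L(r,t)$. Let $D^*$ be the open set of pairs in $D$ for which this constant is positive.

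\begin{lemma}\label{lem:caps}
\begin{itemize}
\item[(i)] If $L(r,t)$ has interior points in $S_r$ and $\nabla u\ne0$ on it, then $u$ is radial in a neighborhood of $S_r$.
\item[(ii)] For each $r$, the set $\{t:(r,t)\in D^*\}$ is dense in $(\underline u(r),\overline u(r))$.
\item[(iii)] For $(r,t)\in D$, the sets $C^\pm(r,t)$ are caps.
\item[(iv)] The center $e(r,t)$ of $C^+(r,t)$ is locally constant on $D^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:refl}, each point of $L(r,t)$ can be reflected onto a given interior point, and is therefore interior too. So $L(r,t)=S_r$, and $\nabla u\ne0$ in a thin shell $\Sigma$ around $S_r$. For each $H$, the set $\{u=u_\sigma\}$ is nonempty, closed and, by Lemma \ref{lem:refl}, open in the connected set $\Sigma\cap H$. Thus $u$ is radial in $\Sigma$.

(ii) Follow an arc from a minimum point to a maximum point of $u|_{S_r}$. Every subinterval of $(\underline u(r),\overline u(r))$ contains a value $t$ taken at a point where the tangential gradient is nonzero.

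(iii) First let $t$ be a value of this kind, and let $L=L(r,t)$. By Lemma \ref{lem:refl}, $\nabla u(x)\cdot x$ is constant on $L$, and
\[
\nabla u(x)-\nabla u(y)=k(x,y)(x-y)\qquad\hbox{for }x\ne y\hbox{ in }L,
\]
with $k(x,y)\in\R$. Three distinct points of a sphere are never collinear. Adding these identities around a triangle therefore shows that $k$ is constant. So $\nabla u(x)=b+kx$ on $L$ for a fixed vector $b$, and $b\cdot x$ is constant on $L$. By the choice of $t$, $b\ne0$.

Thus $L$ lies in a hyperplane section of $S_r$. Since $L$ disconnects $S_r$, it is the whole section, and $C^\pm(r,t)$ are the two caps it bounds. For general $t$, each of $C^\pm(r,t)$ is an increasing union of such caps and its complement has interior points. Hence it is a cap.

(iv) For $(r,t)\in D^*$, the set $L(r,t)$ has no interior by (i). So it is the common boundary of the two caps, dilated by $r$. Fix $(r_0,t_0)\in D^*$ and put $e_0=e(r_0,t_0)$. Let $\xi\perp e_0$ be a unit vector and $\sigma$ the reflection in $\xi^\perp$. Choose $x\in L(r_0,t_0)$ with $x\cdot\xi>0$. Then $\sigma x\in L(r_0,t_0)$, so $u=u_\sigma$ in a small ball $B$ around $x$.

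For $(r,t)$ close to $(r_0,t_0)$, the function $u-t$ changes sign on $B\cap S_r$. It thus vanishes at some $x'\in B\cap S_r$, and also at $\sigma x'$. Hence $e(r,t)\perp\xi$. Letting $\xi$ run over a basis of $e_0^\perp$, we get $e(r,t)=\pm e_0$ near $(r_0,t_0)$. The sign is positive because $u(re_0)>t>u(-re_0)$.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $I$ be a component of the open set $\{r:\underline u(r)<\overline u(r)\}$. Then $u$ is foliated Schwarz symmetric in the shell $\{|x|\in I\}$.
\end{lemma}

\begin{proof}
Call $r$ \emph{good} if $\{\nabla u=0,\ f(u)\ne0\}\cap S_r$ has zero surface measure. By (R4), almost every $r$ is good.

\medskip
\textbf{Claim 1.} If $r$ is good and $[s,t]\subset(\underline u(r),\overline u(r))$ contains no zero of $f$, then $e(r,s)=e(r,t)$.

\smallskip
The caps $C^+(r,\tau)$, $s\le\tau\le t$, are nested, and their radii lie in a compact subset of $(0,\pi)$. The distance between the centers of two nested caps is at most the difference of their radii. Hence
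\[
{\rm dist}\big(e(r,\tau),e(r,\tau')\big)\le C\,\big|\{\omega:\tau<u(r\omega)\le\tau'\}\big|\qquad\hbox{for }s\le\tau\le\tau'\le t.
\]
Since $r$ is good, the levels $\tau\in[s,t]$ with $(r,\tau)\notin D^*$ together occupy a null subset of $S_r$. Each of the other levels is null by itself. So, given $\eta>0$, there are finitely many disjoint compact intervals in $\{\tau\in(s,t):(r,\tau)\in D^*\}$ such that the levels in the remaining gaps occupy measure less than $\eta$. The center is constant on each of these intervals. Summing the estimate over the gaps gives ${\rm dist}(e(r,s),e(r,t))\le C\eta$.

\medskip
\textbf{Claim 2.} Each $(r_0,t_0)\in D$ has a neighborhood on which $e|_{D^*}$ is constant.

\smallskip
Choose $t_1<t_0<t_2$ such that $(r_0,t_i)\in D^*$ and $f\ne0$ on $[t_1,t_2]\setminus\{t_0\}$. Choose $\eta>0$ such that $(r,t_i)\in D^*$ and $e(r,t_i)=e_i$ is constant for $|r-r_0|<\eta$. Consider the rectangle $|r-r_0|<\eta$, $t_1<t<t_2$. Good radii are dense and $e$ is locally constant on $D^*$. So Claim 1 shows that, in this rectangle,
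\[
e=e_1\ \hbox{ on }D^*\cap\{t\le t_0\},\qquad e=e_2\ \hbox{ on }D^*\cap\{t\ge t_0\}.
\]
If $f(t_0)\ne0$, Claim 1 also gives $e_1=e_2$.

Let $f(t_0)=0$. Then $\Delta_pu\le C(u-t_0)^{p-1}$ locally in $\{u>t_0\}$, by (h3) if $t_0=0$ and by $f'(t_0)>0$ otherwise. Take a point of $\{u>t_0\}$ very close to $L(r_0,t_0)$, and the largest ball in $\{u>t_0\}$ centered there. By (R3), this ball touches $\{u=t_0\}$ at a point $x$ with $\nabla u(x)\ne0$. The pair $(|x|,t_0)$ lies in $D^*$ and in the rectangle, so again $e_1=e_2$.

\medskip
The set $D\cap(I\times\R)$ is connected and $D^*$ is dense in it. By Claim 2, $e(r,t)$ equals a fixed vector $e$ on $D^*\cap(I\times\R)$. By Lemma \ref{lem:caps}(ii), all the caps $C^+(r,t)$ with $r\in I$ are then centered at $e$.
\end{proof}

It remains to exclude spheres on which $u$ is constant, since the axis could change across them. The next lemma does this and completes the proof of Proposition \ref{prop}.

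\begin{lemma}\label{lem:end}
No component $I$ of $\{r:\underline u(r)<\overline u(r)\}$ has an endpoint in $(R_1,R_2)$.
\end{lemma}

\begin{proof}
Suppose that $r_0$ is such an endpoint, and let $e$ be the axis of $u$ in the shell over $I$. Then $u$ equals a constant $c$ on $S_{r_0}$, and $\nabla u=0$ there by Lemma \ref{lem:caps}(i).

Let $d(x):=\pm(|x|-r_0)$, with the sign chosen so that $|x|\in I$ for small $d>0$, and let $\nu:=\nabla d$. In a thin shell around $S_{r_0}$, define $v:=u-c$ where $d>0$ and $v:=0$ where $d\le0$. Then $v\in C^1$ and
\[
-\Delta_pv=f(c+v)\mathbf 1_{\{d>0\}}.
\]
The function $K(s):=\max_{d\le s}|v|$ is continuous, $K(0)=0$, and $K(s)>0$ for $s>0$. We may always replace $(u,f(t),e)$ by $(-u,-f(-t),-e)$. In particular, we may assume that a maximum of $|v|$ over a given sphere is attained on the ray $\R_+e$, with $v>0$.

We shall use blow-ups
\[
V_n(z)=\mu_n^{-1}v(x_n+\lambda_nz),\qquad x_n\to x_0\in S_{r_0},\quad\lambda_n\to0,
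\]
with $\mu_n>0$. We write $z=z'+y\,\nu(x_0)$ with $z'\perp\nu(x_0)$. If $V_n$ and $\Delta_pV_n$ are locally uniformly bounded, then by (R2) a subsequence converges in $C^1_{\rm loc}(\R^N)$ to some $V$. The tangential gradient of $v$ on spheres is a nonnegative multiple of the tangential part of $e$. In the limit this gives:
\begin{itemize}
\item[(a)] if all $x_n\in\R_+e$, then $V$ depends only on $(|z'|,y)$ and is nonincreasing in $|z'|$;
\item[(b)] if $x_0\notin\R e$, then $V$ depends only on $(z'\cdot e,y)$ and is nondecreasing in $z'\cdot e$.
\end{itemize}
In each application, $V$ is bounded on strips $\{|y|\le k\}$ and solves an equation invariant under translations in $z'$. By (R2), the limits of $V$ as $|z'|\to\infty$ in (a), and as $z'\cdot e\to\pm\infty$ in (b), solve the same equation and depend only on $y$. In case (a) we call the limit $V_\infty$; then $V\ge V_\infty$.

\medskip
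\textbf{Claim.} Suppose that $|f(c+\tau)|\le C|\tau|^\beta$ for small $\tau$, where $0\le\beta\le p-1$. Then $\beta<p-1$, and $K(s)\le Cs^{p/(p-1-\beta)}$ for small $s$.

\smallskip
For $j\ge j_0$, let $s_j$ be the least $s$ with $K(s)=2^{-j}$. Put
\[
\lambda_j:=s_{j-1}-s_j,\qquad\theta_j:=\lambda_j^p\,2^{j(p-1-\beta)}.
\]
Note that $s_j$ decreases to $0$. It suffices to show that $\inf\theta_j>0$. Indeed, this is impossible if $\beta=p-1$. For $\beta<p-1$ it gives $s_j\ge\lambda_{j+1}\ge C^{-1}2^{-j(p-1-\beta)/p}$, which is the stated bound.

If $\inf\theta_j=0$, then along a subsequence $\theta_j\to0$ and $\theta_j\le\theta_i$ for $j_0<i\le j$. Then $\lambda_j\le\lambda_i$ for these $i$, so that
\[
K(s_{j-1}+k\lambda_j)\le K(s_{j-1-k})=2^{k+1-j}\qquad\hbox{for integers }-1\le k\le j-1-j_0.
\]
We may assume that $v(x_j)=2^{1-j}$ at the point $x_j\in\R_+e$ with $d(x_j)=s_{j-1}$. The functions $V_j(z)=2^jv(x_j+\lambda_jz)$ are locally uniformly bounded, and $|\Delta_pV_j|\le C\theta_j|V_j|^\beta$. Their limit $V$ is $p$-harmonic in $\R^N$ and satisfies
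\[
V(0)=2,\qquad|V|\le2^{k+1}\ \hbox{ on }\{y<k\},\quad k=-1,0,1,\dots
\]
The function $V_\infty(y)$ is affine and is bounded for $y<-1$, so it is constant. Hence $V$ is bounded below, and it is constant by (R3). This is impossible, since $V(0)=2$ and $V\le1$ for $y<-1$. The claim is proved.

\medskip
\textbf{Case 1: $f(c)=0$, and $c=0$ or $p\le2$.} The hypothesis of the claim holds with $\beta=p-1$, which is a contradiction.

\medskip
\textbf{Case 2: $f(c)=0$, $c\ne0$ and $p>2$.} Here $m(u)<\infty$ and $\kappa:=f'(c)>0$. The claim with $\beta=1$ gives $K(s)\le Cs^\gamma$, where $\gamma=p/(p-2)$.

We show that $K(s)=o(s^\gamma)$. Otherwise we may assume that $v\ge\mu s_n^\gamma$ at the point of $\R_+e$ where $d=s_n$, for some $\mu>0$ and some $s_n\to0$. A subsequence of $s_n^{-\gamma}v(r_0e+s_nz)$ converges to a solution $V\not\equiv0$ of $-\Delta_pV=\kappa V$ which vanishes for $y\le0$. The quantity $|V_\infty'|^p/p'+\kappa V_\infty^2/2$ is constant, so $V_\infty\equiv0$. Thus $V\ge0$ is $p$-superharmonic, and (R3) gives $V\equiv0$, a contradiction.

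Rescaling around the points of $S_{r_0}$ and using (R2), we now get $|\nabla u|=o(d^{\gamma-1})$. That is, $|\nabla u|^{p-2}=o(d^2)$ as $d\to0^+$. For a fixed nonzero $\zeta\in C_c^\infty(1,2)$, it follows that
\[
Q_u\big(\zeta(d/s)\big)\le o(s)-C^{-1}\kappa s<0\qquad\hbox{for small }s.
\]
For $s=2^{-n}$ these functions have disjoint supports. So $m(u)=\infty$, a contradiction.

\medskip
\textbf{Case 3: $f(c)\ne0$.} Then $c\ne0$, and we may assume $\kappa:=f(c)>0$. The claim with $\beta=0$ gives
\begin{equation}\label{growth}
|u-c|\le Cd^{p'}.
\end{equation}
Fix $x_0\in S_{r_0}\setminus\R e$, and let $x_n\to x_0$ on $S_{r_0}$ and $s_n\to0^+$. Any limit $V$ of $s_n^{-p'}v(x_n+s_nz)$ solves $-\Delta_pV=\kappa\mathbf 1_{\{y>0\}}$ and vanishes for $y\le0$. The only such function of $y$ alone is
\[
V_0=-\kappa^{p'-1}(y^+)^{p'}/p'.
\]
By (b), $V$ lies between two functions of this kind, so $V=V_0$. Since $\nabla V_0\ne0$ for $y>0$, the Schauder estimates give $C^2_{\rm loc}$ convergence there. With $P:=(\kappa d)^{p'-1}$, we conclude that as $x\to x_0$ in $\{d>0\}$,
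\begin{equation}\label{exp}
\nabla u=-P\big(\nu+o(1)\big),\qquad D^2u=-(p'-1)\frac Pd\big(\nu\otimes\nu+o(1)\big).
\end{equation}

Now take $x_0\cdot e>0$ and let $\sigma$ be the reflection in $e^\perp$. Then $u_\sigma$ also satisfies \eqref{exp}, and $w:=u-u_\sigma\ge0$ near $x_0$ in $\{d>0\}$. In fact $w>0$ there. For if $w(x)=0$, then $u$ is constant on the band of $S_{|x|}$ between $x$ and $\sigma x$. Since $\nabla u(x)\ne0$, Lemma \ref{lem:caps}(i) would contradict $|x|\in I$.

Subtracting the equations for $u$ and $u_\sigma$, we find
\[
a(\nabla u):D^2w+\big(a(\nabla u)-a(\nabla u_\sigma)\big):D^2u_\sigma=f(u_\sigma)-f(u)\le Cw.
\]
The gradient of $\xi\mapsto a(\xi)\nu\cdot\nu$ at $\xi=-\nu$ is $-(p-1)(p-2)\nu$. We write the second term as an integral along the segment from $\nabla u_\sigma$ to $\nabla u$, use \eqref{exp}, and divide by $P^{p-2}=(\kappa d)^{2-p'}$. This gives
\[
\mathcal Lw:=\mathbf A:D^2w+\frac{\mathbf b\cdot\nabla w}d-Cd^{p'-2}w\le0,
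\]
where $\mathbf A=I+(p-2)\nu\otimes\nu+o(1)$ and $\mathbf b=(p-2)\nu+o(1)$ as $x\to x_0$.

Let $B\subset\{d>0\}$ be a small ball whose closure meets $S_{r_0}$ only at $x_0$, and let $h:={\rm dist}(\cdot,\partial B)$. Then $0<h\le d$ in $B$. As $x\to x_0$, $\nabla h=\nu+o(1)$ and $D^2h$ stays bounded. Fix $\gamma$ with $\max\{1,p'-1\}<\gamma<p'$. Then
\[
\mathcal L(h^\gamma)=\gamma h^{\gamma-2}\Big[(\gamma-1)(p-1)+(p-2)\frac hd+o(1)\Big].
\]
The bracket is positive near $x_0$. This is clear for $p\ge2$, and for $p<2$ it follows from $(\gamma-1)(p-1)>2-p$. So $\mathcal L(h^\gamma)>0$ in $B':=B\cap\{d<\eta\}$ if $\eta$ is small.

Since $w>0$ on $\overline B\cap\{d=\eta\}$, there is $\mu>0$ with $w\ge\mu h^\gamma$ on $\partial B'$. The function $w-\mu h^\gamma$ cannot have a negative interior minimum, because $\mathcal L(w-\mu h^\gamma)<0$. Hence $w\ge\mu h^\gamma$ in $B'$. On the normal segment at $x_0$ we have $h=d$, so $w\ge\mu d^\gamma$ there. As $\gamma<p'$, this contradicts \eqref{growth}.

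The three cases are exhaustive. This proves the lemma, and with it Proposition \ref{prop} and Theorem \ref{T3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C4}]
We use the following characterization, see \cite[Lemma 1.1]{Bo}. The second eigenvalue $\lambda_2$ is the minimum of
\[
\max_\pm\frac{\int_\Omega|\nabla v^\pm|^pdx}{\int_\Omega|v^\pm|^pdx}
\]
over sign-changing $v\in W^{1,p}_0(\Omega)$. Moreover, for each minimizer $v$ there are $\alpha,\beta>0$ such that $\alpha v^++\beta v^-$ is a second eigenfunction.

If $u$ is a second eigenfunction, then $v=u^H$ is a minimizer. Let $\phi=\alpha v^++\beta v^-$ be the corresponding eigenfunction. Then
\[
\phi+\phi\circ\sigma=\beta(u+u_\sigma)+(\alpha-\beta)(u^++u_\sigma^+)\in C^1(\Omega).
\]
By (R3), $u$ has a zero $x_0\in\Omega$ with $\nabla u(x_0)\ne0$. The one-sided derivatives of $u^++u_\sigma^+$ at $x_0$ in the directions $\pm\nabla u(x_0)$ have positive sum, so this function is not differentiable at $x_0$. Therefore $\alpha=\beta$, and $u^H$ is an eigenfunction. Proposition \ref{prop} now applies.
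\end{proof}

\noindent\textbf{Remark.} Theorems \ref{T2} and \ref{T3} are proved here only for $\ep=0$. For $\ell<2$, hypotheses (h1) and (h2) force $f$ to be increasing, so a term such as $-|t|^{p-2}t$ is covered only when $p\ge2$. We make no claim about the dimension of the kernel of $Q_u$.

\end{document}
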